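\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{step}{Step}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}

\title[]{Halving the lattice to balance stretched convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Marshall's theorem on positive lattice
points in stretched convex domains in $\mathbb{R}^d$, including both the uniform
two-term expansion and the rate at which optimal domains become balanced. The
main observation is that halving the mesh of a rectangular lattice multiplies
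the number of positive lattice points in the domain by at least $2^d$. As a
result, the expansion for fine lattices already excludes every degenerate
stretch, and the separate geometric analysis found in earlier proofs is not
needed. Fourier analysis is used once, in dimension $d$, and the decay estimate
it requires is proved by a direct integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
Antunes \& Freitas \cite{AF} asked which ellipse of a given area, with axes
along the coordinate axes, contains the most points of $\mathbb{Z}^2_{>0}$. They
proved that the winning ellipses become circular as the area grows. In spectral
terms, the rectangles of unit area which minimize high Dirichlet eigenvalues
tend to the square. The Neumann problem was solved by van den Berg, Bucur \&
Gittins \cite{BBG}, and cuboids were treated by van den Berg \& Gittins
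\cite{BG} and Gittins \& Larson \cite{GL}.

\subsection{Convex domains}
Laugesen \& Liu \cite{LL} and Ariturk \& Laugesen \cite{AL} replaced the ellipse
by more general plane curves. Marshall \cite{M} then obtained the corresponding
result for positively curved convex domains in every dimension; this is Theorem
\ref{thm} below. Guo \& Wang \cite{GW} and Guo \& Jiang \cite{GJ} later proved
balancing for domains of finite type.

\subsection{Degenerate stretches}
The two-term expansion of the counting function says nothing once the width of
the stretched domain is comparable to the lattice spacing, so such stretches
have been excluded by a second argument. In \cite{M} this is an argument by
contradiction, using lower Riemann sums of the parallel section function,
followed by a bootstrap. Guo \& Wang \cite[Proposition 2.1]{GW} shortened the
route by proving a two-term upper bound. Their proof finds an interval on which
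the section function is convex or concave, inscribes triangles under its graph,
and treats the remaining range by compactness. The same bound is used in
\cite{GJ}. As for the expansion, Baur \& Larson \cite[Proposition 2.1]{BL}
recently gave a concise proof of the underlying count for the full lattice. Like
\cite{M}, they quote the decay of the Fourier transform from the theory of
stationary phase.

\subsection{Motivation}
Our aim is to show that much of this work can be omitted. First, no second
argument is needed for degenerate stretches: the two-term upper bound follows
from the expansion and a three-line counting inequality, Lemma \ref{lem:half}.
Second, \cite{M,GW,GJ} repeat the Fourier estimate on the coordinate sections of
the domain, whereas the trivial estimate of Gauss suffices there. Third, the
domain can serve as its own mollifier, which removes the geometric lemmata of
\cite{M}. Finally, the Fourier decay can be proved in half a page, without
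partitions of unity or normal forms.

Several ingredients are borrowed. For ellipsoids, Lemma \ref{lem:half} is
Dirichlet bracketing for a cuboid cut into $2^d$ congruent pieces. The idea of
turning an asymptotic formula into an inequality by subdivision is due to
P\'olya \cite{P}; see also Freitas \& Salavessa \cite{FS}. The estimate in Lemma
\ref{lem:decay} goes back to Hlawka \cite{Hl} and Herz \cite{He}. The
regularized integration by parts in our proof of it is a standard device; see
\cite{ABZ} for a related argument. Step \ref{step1} follows the classical
smoothing method, as in \cite[Theorem 7.7.16]{Ho} and \cite{M,BL}, and smoothing
by a small copy of the domain is familiar in the case of the disk. The
inclusion--exclusion identity in Step \ref{step2} appears in \cite{GL}.

\section{Main Result}

\subsection{Main Result}
Throughout, $d \ge 2$ and $\Omega \subset \mathbb{R}^d$ is a bounded convex
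domain, open or closed, which is invariant under reflection in each coordinate
hyperplane. We assume that $\partial\Omega$ is of class $C^{d+2}$, that its
Gauss curvature does not vanish, and that $\Omega$ has the following
normalization from \cite{M}.

\begin{definition}
The domain $\Omega$ is balanced if each of the sections $\Omega \cap \{x_j=0\}$,
$1 \le j \le d$, has $(d-1)$-dimensional measure $1$.
\end{definition}

A \emph{stretch} is a matrix $A = \diag(a_1,\ldots,a_d)$ with positive diagonal
entries and $\det A = 1$. For a diagonal matrix, $\|\cdot\|_\infty$ is the
largest absolute value of an entry.

\begin{theorem}[Marshall \cite{M}] \label{thm}
For every stretch $A$ and every $r \ge 1$,
\begin{equation} \label{eq:main}
\#\left( \mathbb{Z}^d_{>0} \cap A(r\Omega) \right) = \frac{1}{2^d} |\Omega| r^d
- \frac{1}{2^d} \left( \tr A^{-1} \right) r^{d-1} + \mathcal{O} \left(
\|A^{-1}\|_\infty^{\frac{2d}{d+1}} r^{d - \frac{2d}{d+1}} \right).
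\end{equation}
For each $r$ some stretch maximizes the left hand side, and any choice $A(r)$ of
maximizers satisfies
\begin{equation} \label{eq:rate}
\|A(r) - \Id\|_\infty = \mathcal{O} \left( r^{-\frac{d-1}{2(d+1)}} \right)
\quad \text{as } r \rightarrow \infty.
\end{equation}
The implicit constants depend only on $\Omega$.
\end{theorem}

The same proof yields the dual statement in \cite{M}.

\begin{corollary} \label{cor}
Fix $C>0$. If $\|A^{-1}\|_\infty \le Cr$, then $\#( \mathbb{Z}^d_{\ge 0} \cap
A(r\Omega))$ has the expansion \eqref{eq:main} with the sign of the second term
reversed, and with a constant depending on $\Omega$ and $C$. Stretches which
minimize this count among all stretches satisfy \eqref{eq:rate}.
\end{corollary}

\subsection{Generalization}
The argument uses fewer derivatives than we have assumed.

\begin{remark}
Smoothness enters only through Lemma \ref{lem:decay}, whose proof requires the
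unit normal to be of class $C^{\lceil d/2 \rceil}$. Hence Theorem \ref{thm} and
Corollary \ref{cor} hold when $\partial\Omega$ is of class $C^{\lceil d/2 \rceil
+ 1}$.
\end{remark}

\section{Proof of main result}

\subsection{Proof strategy}
We keep the domain fixed and move the lattice. For an arbitrary positive
diagonal matrix $H = \diag(h_1,\ldots,h_d)$, put
$$
h = \max_j h_j, \qquad
P(H) = \# \left( H\mathbb{Z}^d_{>0} \cap \Omega \right), \qquad
D(H) = |\Omega| - 2^d (\det H) P(H).
$$
We call $h$ the mesh and $D(H)$ the deficit. If $H = A^{-1}/r$, then
\begin{equation} \label{eq:dict}
\#\left( \mathbb{Z}^d_{>0} \cap A(r\Omega) \right) = \frac{r^d}{2^d} \left(
|\Omega| - D(H) \right), \qquad \tr H = \frac{\tr A^{-1}}{r}, \qquad
h = \frac{\|A^{-1}\|_\infty}{r}.
\end{equation}
Therefore \eqref{eq:main} will follow from
\begin{equation} \label{eq:goal}
D(H) = \tr H + \mathcal{O}(h^\alpha), \quad \text{where} \quad
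\alpha = \frac{2d}{d+1} \in (1,2).
\end{equation}
There are four steps. The first two prove \eqref{eq:goal} for a small mesh. The
third passes to an arbitrary mesh by halving, and the fourth compares an optimal
stretch with the identity. We write $f \lesssim g$ or $f = \mathcal{O}(g)$ when
$|f| \le Cg$ for a constant $C$ depending only on $\Omega$.

\subsection{Useful lemmata}
We need one combinatorial lemma and one analytic lemma. Observe that
\begin{equation} \label{eq:down}
x \in \Omega \quad \text{and} \quad |y_j| \le |x_j| \text{ for all } j
\quad \implies \quad y \in \Omega,
\end{equation}
since such a point $y$ lies in the convex hull of the points $(\pm x_1, \ldots,
\pm x_d)$.

\begin{lemma} \label{lem:half}
For every $H$ we have $D(H) \ge D(H/2)$.
\end{lemma}

\begin{proof}
The points $2n - v$, with $n \in \mathbb{Z}^d_{>0}$ and $v \in \{0,1\}^d$, are
distinct elements of $\mathbb{Z}^d_{>0}$. If $Hn \in \Omega$, then
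$(H/2)(2n-v) \in \Omega$ by \eqref{eq:down}. Thus $P(H/2) \ge 2^d P(H)$, while
$\det(H/2) = 2^{-d} \det H$.
\end{proof}

Let $\chi_E$ be the indicator function of a set $E$, let $\chi = \chi_\Omega$,
and let $\widehat{f}(\xi) = \int f(x) e^{-2\pi i x \cdot \xi} dx$.

\begin{lemma} \label{lem:decay}
For all $\xi \in \mathbb{R}^d$ we have $|\widehat{\chi}(\xi)| \lesssim
(1+|\xi|)^{-\frac{d+1}{2}}$.
\end{lemma}

\begin{proof}
Since $\widehat{\chi}$ is bounded, we may assume that $2\pi\xi = \lambda\theta$
with $\lambda \ge 1$ and $|\theta| = 1$. Let $E(x) = e^{-i\lambda\theta \cdot
x}$, and let $\nu$ be the outward unit normal. The divergence theorem gives
$$
\widehat{\chi}(\xi) = \frac{i}{\lambda} \int_{\partial\Omega} E \,
(\theta\cdot\nu) \, d\sigma .
$$
On $\partial\Omega$ define the tangent vector field and the weight
$$
X = \theta - (\theta\cdot\nu)\nu, \qquad w = 1 + \lambda |X|^2,
$$
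and write $\partial_X$ for differentiation along $X$. As $\theta \cdot X =
|X|^2$, we have $(1 + i\partial_X)E = wE$. Integrating by parts on the closed
surface $\partial\Omega$, we find for $f \in C^1(\partial\Omega)$ that
\begin{equation} \label{eq:parts}
\int_{\partial\Omega} E f \, d\sigma = \int_{\partial\Omega} E \, Tf \, d\sigma,
\qquad Tf = (1 - i \dv X - i\partial_X) \frac{f}{w},
\end{equation}
where $\dv$ is the surface divergence.

Let $m = \lceil d/2 \rceil$. We regard $X$ as an $\mathbb{R}^d$-valued function;
it is bounded in $C^m$ uniformly in $\theta$. For $1 \le k \le m$,
$$
|\partial_X^k X| \le |X| \, |\nabla \partial_X^{k-1} X| \lesssim |X|.
$$
The Leibniz rule now gives $|\partial_X^k w| \lesssim \lambda|X|^2 \le w$. Since
$w \, \partial_X^k(1/w)$ is a polynomial in the quotients $(\partial_X^j w)/w$
with $1 \le j \le k$, it follows that
$$
|\partial_X^k (1/w)| \lesssim 1/w \quad \text{for } 0 \le k \le m.
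$$
Each term in the expansion of $T^m(\theta\cdot\nu)$ is a product of $m$ factors
of this form and bounded factors, namely derivatives of $\theta\cdot\nu$ of
order at most $m$ and of $\dv X$ of order at most $m-1$. Applying
\eqref{eq:parts} $m$ times therefore yields
$$
|\widehat{\chi}(\xi)| \lesssim \frac{1}{\lambda} \int_{\partial\Omega} w^{-m} \,
d\sigma .
$$
The Gauss map $\nu$ is a diffeomorphism onto the unit sphere, and its Jacobian,
the Gauss curvature, is bounded below. Moreover $|X| = \sin s$, where $s \in
[0,\pi/2]$ is the angle between $\nu$ and the line $\mathbb{R}\theta$. Hence
$$
\int_{\partial\Omega} w^{-m} \, d\sigma
\lesssim \int_0^{\pi/2} \frac{(\sin s)^{d-2} \, ds}{(1+\lambda \sin^2 s)^m}
\lesssim \int_0^\infty \frac{s^{d-2} \, ds}{(1+\lambda s^2)^m}
\lesssim \lambda^{-\frac{d-1}{2}},
$$
where the last integral converges because $2m > d-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

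\begin{step} \label{step1}
If $h \le 1/2$, then $(\det H) \, \#(H\mathbb{Z}^d \cap \Omega) = |\Omega| +
\mathcal{O}(h^\alpha)$.
\end{step}

\begin{proof}
Let $\varepsilon = h^\alpha \le 1/2$, and define
$$
F_\pm = \frac{1}{|\varepsilon\Omega|} \, \chi_{(1\pm\varepsilon)\Omega} *
\chi_{\varepsilon\Omega}.
$$
Convexity and symmetry give $(1-\varepsilon)\Omega + \varepsilon\Omega = \Omega$
and $\Omega - \varepsilon\Omega = (1+\varepsilon)\Omega$, so $F_- \le \chi \le
F_+$ everywhere. With $\beta = (d+1)/2$, Lemma \ref{lem:decay} shows that
$$
|\widehat{F}_\pm(\xi)| = \frac{(1\pm\varepsilon)^d}{|\Omega|} \left|
\widehat{\chi}((1\pm\varepsilon)\xi) \, \widehat{\chi}(\varepsilon\xi) \right|
\lesssim g(|\xi|), \qquad g(s) = s^{-\beta} (1+\varepsilon s)^{-\beta}.
$$
The function $g$ is decreasing, and $|H^{-1}n| \ge |n|/h$. Comparing the sum
with an integral, which converges because $\beta < d < 2\beta$, we obtain
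$$
\sum_{n \in \mathbb{Z}^d \setminus \{0\}} |\widehat{F}_\pm(H^{-1}n)|
\lesssim \int_{\mathbb{R}^d} g(|x|/h) \, dx
\lesssim h^d \varepsilon^{\beta - d} = h^\alpha .
$$
The functions $F_\pm$ are continuous and compactly supported, and this series
converges absolutely, so the Poisson summation formula applies:
$$
(\det H) \sum_{n \in \mathbb{Z}^d} F_\pm(Hn) = \sum_{n \in \mathbb{Z}^d}
\widehat{F}_\pm(H^{-1}n) = (1\pm\varepsilon)^d |\Omega| + \mathcal{O}(h^\alpha)
= |\Omega| + \mathcal{O}(h^\alpha).
$$
The quantity to be estimated lies between these two sums.
\end{proof}

\begin{step} \label{step2}
If $h \le 1/2$, then $D(H) = \tr H + \mathcal{O}(h^\alpha)$.
\end{step}

\begin{proof}
For $J \subseteq \{1,\ldots,d\}$, let $\Omega_J = \{x \in \Omega : x_j = 0
\text{ for } j \in J\}$. By symmetry, $2^d P(H)$ counts the points of
$H\mathbb{Z}^d \cap \Omega$ which have no zero coordinate. Thus, by
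inclusion--exclusion,
\begin{equation} \label{eq:incl}
2^d (\det H) P(H) = \sum_{J} (-1)^{|J|} (\det H) \, \# \left( H\mathbb{Z}^d \cap
\Omega_J \right).
\end{equation}
Within the coordinate subspace spanned by $\Omega_J$, center a lattice cell at
each point of $H\mathbb{Z}^d \cap \Omega_J$. The union of these cells differs
from the convex set $\Omega_J$ only within distance $\sqrt{d}\,h$ of its
relative boundary. Consequently,
$$
(\det H) \, \# \left( H\mathbb{Z}^d \cap \Omega_J \right) = \left( |\Omega_J| +
\mathcal{O}(h) \right) \prod_{j \in J} h_j,
$$
where $|\Omega_J|$ is the $(d-|J|)$-dimensional measure, equal to $1$ for a
point. Since $\Omega$ is balanced, the term $J = \{j\}$ in \eqref{eq:incl} is
$-h_j + \mathcal{O}(h^2)$. The terms with $|J| \ge 2$ are $\mathcal{O}(h^2)$,
and the term $J = \emptyset$ is $|\Omega| + \mathcal{O}(h^\alpha)$ by Step
\ref{step1}. As $\alpha < 2$, the claim follows.
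\end{proof}

\begin{step} \label{step3}
There is a constant $\eta > 0$ such that, for every $H$,
\begin{equation} \label{eq:lower}
D(H) \ge \tfrac{1}{4} \min(h,\eta).
\end{equation}
Moreover, \eqref{eq:goal} holds for every $H$.
\end{step}

\begin{proof}
Since $\tr H \ge h$ and $\alpha > 1$, Step \ref{step2} provides $\eta \in
(0,1/2]$ such that $D(H) \ge h/2$ whenever $h \le \eta$. If $h > \eta$, choose
an integer $k \ge 1$ with $\eta/2 < 2^{-k}h \le \eta$. Then Lemma \ref{lem:half}
gives
$$
D(H) \ge D(2^{-k}H) \ge \eta/4,
$$
which proves \eqref{eq:lower}. In particular $0 \le D(H) \le |\Omega|$. For $h >
1/2$ it follows that $|D(H) - \tr H| \le |\Omega| + dh \lesssim h^\alpha$, and
for $h \le 1/2$ we have Step \ref{step2}.
\end{proof}

In view of \eqref{eq:dict}, the expansion \eqref{eq:main} is now proved. The
count is an integer no larger than $2^{-d}|\Omega|r^d$, so it attains its
maximum over all stretches.

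\begin{step} \label{step4}
Any maximizers $A(r)$ satisfy \eqref{eq:rate}.
\end{step}

\begin{proof}
Write $A(r) = \diag(a_1,\ldots,a_d)$ and $H = A(r)^{-1}/r$. By optimality and
Step \ref{step2},
$$
D(H) \le D(\Id/r) = d/r + \mathcal{O}(r^{-\alpha}).
$$
For large $r$ the right hand side is less than $\eta/4$, so \eqref{eq:lower}
forces $h \lesssim 1/r$. Applying Step \ref{step2} to the left hand side and
multiplying by $r$, we get $\tr A(r)^{-1} \le d + \mathcal{O}(r^{1-\alpha})$.
The numbers $a_j^{-1/2}$ have product $1$, so their sum is at least $d$.
Therefore
$$
\sum_{j=1}^d \left( a_j^{-1/2} - 1 \right)^2
= \tr A(r)^{-1} - 2 \sum_{j=1}^d a_j^{-1/2} + d
\le \tr A(r)^{-1} - d \lesssim r^{-\frac{d-1}{d+1}}.
$$
Hence $a_j = 1 + \mathcal{O}\big(r^{-\frac{d-1}{2(d+1)}}\big)$ for each $j$,
which completes the proof of Theorem \ref{thm}.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
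Let $P_0(H) = \#(H\mathbb{Z}^d_{\ge 0} \cap \Omega)$ and $D_0(H) = 2^d (\det H)
P_0(H) - |\Omega|$. Every point of $\mathbb{Z}^d_{\ge 0}$ has the form $2n+v$
with $n \in \mathbb{Z}^d_{\ge 0}$ and $v \in \{0,1\}^d$, and $(H/2)(2n+v) \in
\Omega$ implies $Hn \in \Omega$ by \eqref{eq:down}. Thus $P_0(H/2) \le 2^d
P_0(H)$, and Lemma \ref{lem:half} holds for $D_0$.

The identity \eqref{eq:incl} holds for $P_0$ with the signs $(-1)^{|J|}$
deleted. Indeed, a nonnegative point with $z$ zero coordinates has $2^{d-z}$
images under sign changes, and each image lies in $2^z$ of the sets $\Omega_J$.
Hence Step \ref{step2}, the bound \eqref{eq:lower}, and Step \ref{step4} hold
for $D_0$ with the same proofs. Minimizers exist because the count is a
nonnegative integer.

Finally, if $1/2 < h \le C$ and $\Omega \subset [-L,L]^d$, then $(\det H) P_0(H)
\le \prod_j (L + h_j) \le (L+C)^d$. So $D_0(H) - \tr H$ is bounded, and the
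expansion holds in this range as well. \qed

\end{document}
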